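\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QP}{\mathbb{Q}_p\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\title[Linear spaces on random $p$--adic complete intersections]{Linear spaces on random $p$--adic complete intersections: sharp asymptotics and exact counts}
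\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the expected number of $k$--dimensional linear spaces on a random complete intersection in $p$--adic projective $n$--space, uniformly in all parameters. We show that for every prime $p$ it approaches $\prod_{i=2}^{k+1}(1-p^{-i})^{-1}$ as $n/k\to\infty$, and for fixed $k$ we find the second term of the expansion. In particular, the limit $1$ as $p\to\infty$, found by Ait El Manssour and Lerario, holds with the optimal error $O(p^{-2})$ and an absolute constant. For lines on a hypersurface of degree $2n-3$ the expectation is exactly $\frac{(p^n-1)(p^{n+1}-1)}{(p^2-1)(p^{2n-1}-1)}$. We also obtain exact formulas for intersections of quadrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Probabilistic enumerative geometry over $\Qp$}
In this paper we study how many $k$--dimensional projective subspaces ($k$--flats) lie on a random complete intersection in $\QP^n$. Let $f_1,\dots,f_\nu$ be forms of degrees $d_1,\dots,d_\nu$ in $n+1$ variables, with coefficients independent and uniformly distributed in $\Zp$, and assume that
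\begin{equation}\label{eq:codim}
\sum_{j=1}^{\nu}\binom{k+d_j}{k}=(k+1)(n-k).
\end{equation}
Almost surely their zero set contains finitely many $k$--flats \cite[Th\'eor\`eme 2.1]{DM}. The number of those defined over $\Qp$ depends on the coefficients, and we set
\[
E:=\EE\#\{\text{$k$--flats on }Z(f_1,\dots,f_\nu)\subset\QP^n\}.
\]
The main theorem of Ait El Manssour and Lerario \cite[Theorem 1]{AL} states that $E\to1$ as $p\to\infty$, with $k$, $n$ and the degrees fixed. Their argument gives an error $O\big((k+1)(n-k)/p\big)$. Our purpose is to determine the true size of $E$, for small primes as well as large ones.

\begin{example}
For $k=0$ one has $E=1$, see \cite{KL} and \cite[Theorem 2]{AL}. For $k\ge1$, to our knowledge, two nonzero values were known. They are $E=\frac{(p^3-1)(p^2+1)}{p^5-1}$ for lines on a cubic surface, and $E=1$ for lines on two quadrics in $\QP^4$, see \cite[Theorems 3 and 16]{AL}.
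\end{example}

\begin{remark}\label{rem:standing}
A linear equation only replaces $\QP^n$ by a hyperplane, on which the other forms are again uniform. For a single quadric and $k\geq 1$, condition \eqref{eq:codim} gives $n=\frac{3k}{2}+1<2k+1$. A smooth quadric then contains no $k$--flat, so $E=0$, and this case must also be excluded from \cite[Theorem 1]{AL}. From now on we assume that \emph{$k\ge1$, every $d_j\ge2$, and the system is not a single quadric}.
\end{remark}

\subsection{Asymptotics for every prime}
We write
\[
m=n-k,\qquad \kappa=n-k-\nu,\qquad [a]=\frac{p^a-1}{p-1},\qquad \omega_k=\prod_{i=2}^{k+1}\frac1{1-p^{-i}}.
\]
Our assumptions imply $\kappa\ge k$ and $\kappa\ge m/3$ (Lemma \ref{lem:num}).

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $p,k,n$ and $d_1,\dots,d_\nu$,
\[
|E-\omega_k|\le C\,p^{-\gamma},\qquad \gamma=\max\Big\{2,\ \min\Big\{\frac{\kappa}{2},\frac{\kappa^2}{32k^2}\Big\}\Big\}.
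\]
In particular $E=1+O(p^{-2})$. If $\kappa\ge k+2$, then $E=1+p^{-2}+O(p^{-3})$. Both implied constants are absolute.
\end{theorem}

The condition $\kappa\ge k+2$ fails only for two quadrics and in finitely many other cases.

\begin{remark}
For each fixed prime, Theorem \ref{thm:uniform} gives $E-\omega_k\to0$ whenever $n/k\to\infty$. For lines on hypersurfaces the limit is $(1-p^{-2})^{-1}$. The previous result here was the upper bound $(1-p^{-1})^{-1}(1-p^{-2})^{-1}$ for the limit superior \cite[Theorem 20]{AL}. If some degree is at least $3$, Lemma \ref{lem:num} gives $\gamma\ge\kappa/192$, so the error is exponentially small in $n$, uniformly in $k$. One regime with $n\to\infty$ is left open: a fixed number $\nu\ge3$ of quadrics, with $k\to\infty$. There we obtain the error $O(p^{-\max\{3,\nu^2/128\}})$, but we do not prove that it tends to zero.
\end{remark}

For fixed $k$ we can identify the error. Put $\kappa'=\sum_j\binom{k+d_j-1}{k}-m$. We will see that $\kappa'\ge\kappa$, with equality for $k=1$. Let $\chi=0$ if $k=1$ and $\chi=1$ if $k\ge2$.

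\begin{theorem}\label{thm:second}
For every $k$ there is $\kappa_0(k)$ such that, if $\kappa\ge\kappa_0(k)$, then for every prime $p$
\[
\frac{E}{\omega_k}=1-[k+1]\Big(\chi\, p^{-\kappa-1}-p^{-m-1}+p^{-\kappa'-k-1}+p^{-m-k-1}\Big)+\vartheta,\qquad |\vartheta|\le p^{-5\kappa/4}.
\]
In particular, for $k\ge2$ the difference $\omega_k-E$ is positive and has exact order $p^{k-\kappa-1}$.
\end{theorem}

\subsection{Exact counts}
The formula for cubic surfaces extends to all dimensions.

\begin{theorem}\label{thm:lines}
For every $p$ and $n\ge3$, the expected number of lines on a random hypersurface of degree $2n-3$ in $\QP^n$ is
\[
\frac{(p^n-1)(p^{n+1}-1)}{(p^2-1)(p^{2n-1}-1)}.
\]
\end{theorem}

For the quintic threefold this is $\frac{(p^2+1)(p^5-1)}{p^7-1}$. In general it is the number of $\Fp$--points of the Grassmannian divided by that of the projective space of the same dimension. For $k$--flats the corresponding quotient is $\omega_k\big(1-[k+1]p^{-m-k-1}+O(p^{-2m})\big)$. So, by Theorem \ref{thm:second}, the same description is false for each $k\ge2$ once the degree is large.

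\begin{theorem}\label{thm:quadrics}
For every prime $p$:
\begin{enumerate}
\item the expected number of $k$--flats on two random quadrics in $\QP^{2k+2}$ is $1$;
\item the expected number of lines on $2h$ random quadrics in $\QP^{3h+1}$ is $\frac{(p^{h+1}-1)(p^{h+2}-1)}{(p^2-1)(p^{2h+1}-1)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
These formulas are invariant under $p\mapsto1/p$. This symmetry was found for roots of polynomials by Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG}, and was related to Poincar\'e duality by Asvin G, Wei and Yin \cite{GWY}. For a Schubert problem, the limit $1$ for large residue fields was obtained by B\"urgisser, Kulkarni and Lerario \cite{BKL}.
\end{remark}

All proofs start from the Kac--Rice formula of \cite{AL}, which expresses $E$ through a random determinant $\det J$. For Theorems \ref{thm:uniform} and \ref{thm:second} we use moments of the kernel of $J$ modulo $p$, as is customary for matrices with independent entries, see \cite{Wood}. The entries of $J$ are far from independent, and the main work is to bound the contribution of degenerate kernel vectors. The exact counts use the castling transform of Sato and Kimura \cite{SK}, whose effect on $p$--adic integrals is due to Igusa \cite{Igusa}. Theorem \ref{thm:lines} also needs a recursion for block Hankel determinants. We derive it from a version over $\mathbb Z/p^l\mathbb Z$ of the quadratic relation in the Hall algebra of the projective line \cite{Kapranov}. Its shape was suggested by the affine Gindikin--Karpelevich formula \cite{BFK}, which we do not use.

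\section{Preliminaries}

\subsection{Counting $k$--flats with a random determinant}
Put $r=k+1$, $N=rm$ and $\Pi_a=\prod_{i=1}^a(1-p^{-i})$, so that $\frac14<\Pi_a\le1$. Constants implied by $\ll$ and $O(\cdot)$ are absolute, except in Section \ref{sec:second}.

Let $S_d=\Zp[y_1,\dots,y_r]_{(d)}$ and
\[
V=S_1,\qquad R=\bigoplus_jS_{d_j},\qquad R'=\bigoplus_jS_{d_j-1},\qquad R''=\bigoplus_jS_{d_j-2}.
\]
For $g=(g_1,\dots,g_m)\in(R')^m$ define
\[
J_g:V^m\to R,\qquad J_g(b_1,\dots,b_m)=b_1g_1+\dots+b_mg_m .
\]
By \eqref{eq:codim} both modules have rank $N$. If $g_1,\dots,g_m$ are the derivatives of $(f_1,\dots,f_\nu)$ in the directions normal to a coordinate $k$--flat, then $J_g$ is the Jacobian at that flat of the equations for $k$--flats \cite[Section 2.5]{AL}. We write $J$ for $J_g$ with $g$ uniform.

\begin{proposition}[{\cite[Theorem 11]{AL}}]\label{prop:KR}
We have
\[
E=\frac{\Pi_{m+r}}{\Pi_m\Pi_r}\,\EE|\det J|_p=\omega_k\cdot\frac{\Pi_{m+r}}{\Pi_m}\cdot\frac{\EE|\det J|_p}{1-p^{-1}}.
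\]
\end{proposition}

Let $\beta=\kappa/k$ and $D(i)=\sum_j\binom{i+d_j-1}{d_j}$, so that $D(1)=\nu$ and $D(r)=rm$.

\begin{lemma}\label{lem:num}
For $0\le i\le r$ we have
\begin{equation}\label{eq:convex}
mi-D(i)\ge\beta\, i(r-i).
\end{equation}
Moreover $\kappa\ge m/3$, and $\beta\ge(k+5)/6$ if some $d_j\ge3$. We have $\kappa\ge k$, with equality only for two quadrics and for lines on a cubic surface. If $\kappa=k+1$ then $k\le3$.
\end{lemma}

\begin{proof}
The polynomial $D(i)/i$ has nonnegative coefficients, so it is convex on $[1,r]$. Hence $D(i)/i\le m-\beta(r-i)$ there, which gives \eqref{eq:convex}. Next, $\beta=\sum_j\beta_j$ with $\beta_j=\frac1k\big(\frac1r\binom{k+d_j}{k}-1\big)$. This is $\frac12$ for $d_j=2$, is $\frac{k+5}6$ for $d_j=3$, and increases strictly with $d_j$. In particular $m=\kappa+\nu\le\kappa+2\beta\le3\kappa$. The last assertions follow by comparing $\beta$ with $1$ and with $1+1/k$.
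\end{proof}

\subsection{Random $p$--adic matrices}
For a rectangular matrix $g$, let $\|g\|$ be the largest absolute value of a maximal minor. If $g$ consists of $a$ independent uniform vectors of $\Zp^{a+b}$, then for $w>0$
\begin{equation}\label{eq:minors}
\EE\|g\|^w=\prod_{i=b+1}^{a+b}\frac{1-p^{-i}}{1-p^{-i-w}}.
\end{equation}
Indeed, $\|g\|$ is the product of the norms of the vectors, each taken modulo the saturation of the span of the preceding ones, and the $i$--th factor is $\EE\|x\|^w$ for $x$ uniform in $\Zp^i$. In particular, for a uniform $a\times a$ matrix $M$,
\begin{equation}\label{eq:square}
\EE|\det M|_p=\frac{1-p^{-1}}{1-p^{-a-1}}.
\end{equation}
We use castling in the following standard form.

\begin{lemma}\label{lem:castling}
Let $U$ be a free $\Zp$--module of rank $a+b$, with $a\ge b$. Let $P$ and $P^\vee$ be polynomials on $U^a$ and $(U^*)^b$ which are multiplied by $\det^w$ under $\GL_a$ and $\GL_b$, respectively. Suppose that for almost every direct summand of $U$ of rank $a$ we have $|P(g)|_p=|P^\vee(\xi)|_p$, where $g$ is a basis of the summand and $\xi$ is a basis of its annihilator. Then
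\[
\EE|P|_p=\EE|P^\vee|_p\prod_{i=b+1}^{a}\frac{1-p^{-i}}{1-p^{-i-w}}.
\]
\end{lemma}

\begin{proof}
The quantity $|P(g)|_p/\|g\|^w$ depends only on the saturation of the span of $g$. By $\GL(U)$--invariance this saturation is uniformly distributed and independent of $\|g\|$. The same holds for $\xi$. Hence $\EE|P|_p/\EE\|g\|^w=\EE|P^\vee|_p/\EE\|\xi\|^w$, and we apply \eqref{eq:minors}.
\end{proof}

\subsection{The kernel modulo $p$}
Until the end of Section \ref{sec:second}, the letters $V,R,R',R''$ denote the reductions modulo $p$. Let $\bar g$ be the reduction of $g$, and put
\[
K=\ker J_{\bar g},\qquad W=(\operatorname{im}J_{\bar g})^\perp\subset R^*,\qquad c=\dim K=\dim W.
\]
Call $\bar g$ \emph{regular} if every linear map $K\to\coker J_{\bar g}$ is induced by $J_h$ for some $h\in(R')^m$.

\begin{lemma}\label{lem:lift}
If $\bar g$ is regular, then $\EE\big(|\det J|_p\bigm|\bar g\big)=1/[c+1]$.
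\end{lemma}

\begin{proof}
Fix a lift $g_0$ and write $g=g_0+ph$, with $h$ uniform over $\Zp$. In suitable bases $J_{g_0}=\operatorname{diag}(\mathbf 1_{N-c},pA)$. Let $M(h)$ be the lower right $c\times c$ block of $J_h$. Taking a Schur complement gives
\[
|\det J_g|_p=p^{-c}\,\big|\det\big(A+M(h)+p\psi(h)\big)\big|_p,
\]
where $\psi$ is integral and $1$--Lipschitz. By regularity the entries of $M(h)$ are part of a system of $\Zp$--linear coordinates for $h$. When the other coordinates are fixed, $M\mapsto A+M+p\psi$ is an isometry of $\Zp^{c\times c}$, so it preserves the uniform distribution. Now use \eqref{eq:square}.
\end{proof}

Let $I_j=\prod_{i<j}(p^c-p^i)$ be the number of linearly independent $j$--tuples in $K$, and put
\[
a_j=\frac{p^j(p-1)}{\prod_{i=1}^{j+1}(p^i-1)}\le4p^{-j(j+1)/2}.
\]

\begin{lemma}\label{lem:newton}
For all integers $T\ge1$ and $e\ge0$,
\[
\Big|\frac1{[c+1]}-\sum_{j<T}(-1)^ja_jI_j\Big|\le a_TI_T,\qquad\quad \sum_{j\ge0}(-1)^ja_jp^{ej}=(1-p^{-1})p^{-e}.
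\]
\end{lemma}

\begin{proof}
Put $t_j=a_jI_j\,[j+1]/[c+1]$. Then $t_0=1/[c+1]$ and $t_j+t_{j+1}=a_jI_j$. Also $0\le t_T\le a_TI_T$, because $I_T=0$ for $c<T$. This proves the inequality. The second formula is Euler's identity $\sum_{i\ge0}(-z)^i/\prod_{s=1}^i(p^s-1)=\prod_{s\ge1}(1-zp^{-s})$ at $z=p^{e+1}$, where the product vanishes.
\end{proof}

Let $H=\Fp^j$, with basis $e_1,\dots,e_j$. To a $j$--tuple $B=(b^1,\dots,b^j)$ of elements of $V^m$ we attach
\[
B_i=\sum_ab_i^a\otimes e_a\in V\otimes H,\qquad L(B)=\operatorname{span}(B_1,\dots,B_m).
\]
For $L\subset V\otimes H$, let $R'L=\bigoplus_{i=1}^\nu S_{d_i-1}L\subset R\otimes H$, and let $Q(L)$ be its codimension. The linear map $\bar g\mapsto(J_{\bar g}b^a)_a$ has image $R'L(B)$, so
\begin{equation}\label{eq:PB}
\PP(B\subset K)=p^{-jN+Q(L(B))}.
\end{equation}
For $v\in V$ and $\la\in R^*$ we write $v\la$ for the functional $h\mapsto\la(vh)$ on $R'$. Thus $\la\in W$ if and only if the space $V\la$ annihilates every $\bar g_i$.

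\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:uniform}}
If $\kappa=k$, the statement follows from Lemma \ref{lem:num} and Theorems \ref{thm:lines} and \ref{thm:quadrics}, whose proofs are independent of this one. We assume $\kappa>k$.

Call a $j$--tuple $B$ \emph{free} if $L(B)=V\otimes H$. A free tuple is linearly independent, and every independent tuple in its span is free. If $K$ has a free basis $B$, then $R'L(B)=R\otimes H$, so $\bar g$ is regular. Let $F_j$ be the number of free $j$--tuples in $K$, with $F_0=1$. Let $Y_j$ be the number of independent $(j+1)$--tuples $(B,b)$ in $K$ such that $B$ is free and $(B,b)$ is not.

By \eqref{eq:PB}, $\EE F_j=1-\eta_j$, where $\eta_j$ is the probability that $m$ uniform vectors fail to span $V\otimes H$. A union bound over hyperplanes gives $\eta_j\le2p^{rj-m-1}$. Let $\eps_j\ge0$ be the least number such that
\[
\EE\big(\#K\bigm|B\subset K\big)\le1+p^j+\eps_j\quad\text{for every free $j$--tuple $B$}.
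\]
Since $F_j\cdot(\#K-p^j)=F_{j+1}+Y_j$, we have
\begin{equation}\label{eq:Y}
\EE Y_j\le\eps_j+\eta_{j+1}.
\end{equation}

We claim that for every $T\ge1$
\begin{equation}\label{eq:master}
\big|\EE|\det J|_p-(1-p^{-1})\big|\ll p^{-T(T+1)/2}+\sum_{j=1}^{T}p^{-j(j+1)/2}(\eps_{j-1}+\eta_j).
\end{equation}
Put $w=\EE(|\det J|_p\mid\bar g)\in[0,1]$ and $\Sigma=\sum_{j<T}(-1)^ja_jF_j$. If $K$ has a free basis, then $F_j=I_j$ for all $j$, and Lemmas \ref{lem:lift} and \ref{lem:newton} give $|w-\Sigma|\le a_TF_T$.

Suppose that $K$ has no free basis. Since $a_0F_0=1$, we have $|w-\Sigma|\le2\sum_{j<T}a_jF_j$. Take a free $j$--tuple $B$ in $K$, with $j<T$. If it extends to a free $T$--tuple in $K$, then by changing basis in the span it does so in at least $\frac14p^{T(T-j)}$ ways. Otherwise it extends to a maximal free $i$--tuple in $K$, with $j\le i<T$, whose span is not $K$. It is then the initial segment of at least $\frac14p^{i(i-j)}\cdot\frac12p^{i+1}$ tuples counted by $Y_i$. Hence
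\[
F_j\le4p^{-T(T-j)}F_T+8\sum_{i=j}^{T-1}p^{-i(i-j)-i-1}Y_i .
\]
Because $\binom{j+1}2+i(i-j)=\binom{i+1}2+\binom{i-j}2$, summing over $j$ gives
\[
|w-\Sigma|\ll p^{-T(T+1)/2}F_T+\sum_{i<T}p^{-(i+1)(i+2)/2}\,Y_i .
\]
This bound therefore holds for every $\bar g$. We take expectations, and use \eqref{eq:Y} and the case $e=0$ of Lemma \ref{lem:newton}. This proves \eqref{eq:master}.

In Lemma \ref{lem:eps} below we show that $\eps_j\ll p^{j+k-\kappa}$ for $0\le j\le\beta/4$, and that $\eps_1\ll1$ when $p$ exceeds an absolute constant $p_0$. Note that $\Pi_{m+r}/\Pi_m=1+O(p^{-\kappa-2})$ in Proposition \ref{prop:KR}.

First take $T=2$. For $p>p_0$, \eqref{eq:master} gives
\[
|E-\omega_k|\ll p^{-3}+p^{k-\kappa-1}.
\]
The same holds for $p\le p_0$, since $E$ and $\omega_k$ lie in $[0,4]$. As $\omega_k=1+p^{-2}+O(p^{-3})$, this proves the bound with exponent $2$ and the assertion for $\kappa\ge k+2$.

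If $\gamma>2$ then $\beta\ge4$, and we take $T=\lfloor\beta/4\rfloor+1$. Then $T(T+1)/2\ge\beta^2/32$. The terms of \eqref{eq:master} containing $\eps_{j-1}$ have sum $O(p^{k-\kappa-1})$, and $k\le\kappa/4$. For $j\le T$ we have $kj\le\kappa/2$, so
\[
p^{-j(j+1)/2}\eta_j\le2p^{-j(j-1)/2+kj-m-1}\le p^{-j(j-1)/2}p^{-\kappa/2}.
\]
Thus $|E-\omega_k|\ll p^{-\beta^2/32}+p^{-\kappa/2}$, which proves the theorem. We now supply the missing estimate.

\begin{lemma}\label{lem:eps}
Let $\kappa>k$. Then $\eps_j\ll p^{j+k-\kappa}$ for $0\le j\le\beta/4$, and $\eps_1\ll1$ for $p>p_0$.
\end{lemma}

\begin{proof}
Let $B$ be a free $j$--tuple. Since $\#K=\#W$, we sum $\PP(\la\in W\mid B\subset K)$ over $\la\in R^*$. The term $\la=0$ gives $1$. For $\la\ne0$ put $V_0=\{v:v\la=0\}$, $A=V/V_0$ and $\rho=\dim A\ge1$.

The linear conditions on $\bar g$ which express $\la\in W$ form the space $(V\la)^m$, of dimension $m\rho$. Those which express $B\subset K$ are the tuples $(\sum_ab^a_i\la_a)_{i\le m}$, parametrized injectively by $(\la_1,\dots,\la_j)\in(R^*)^j$. Since $B$ is free, such a tuple lies in $(V\la)^m$ exactly when $V\la_a\subset V\la$ for all $a$. Therefore
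\begin{equation}\label{eq:cond}
\PP(\la\in W\mid B\subset K)=p^{-m\rho}\,\#\{(\la_1,\dots,\la_j):V\la_a\subset V\la\text{ for all }a\}.
\end{equation}

Suppose $V\la'\subset V\la$. For $v\in V_0$ and $v'\in V$ we have $vv'\la'\in vV\la=0$ as functionals on $R''$. Since all $d_i\ge2$, this forces $v\la'=0$. So there is a unique $\theta\in\operatorname{End}A$ with $v\la'=(\theta v)\la$ for all $v\in A$, and $\la'$ is determined by $\la$ and $\theta$. (For one form these $\theta$ make up its centre, as in \cite{Harrison}.) We have $(\theta v)v'\la=vv'\la'=v(\theta v')\la$. Hence $\la$ factors through $\bigoplus_i\mathrm{Sym}^{d_i}_{\Fp[\theta]}A$, the symmetric powers being taken over the ring $\Fp[\theta]$.

Let $n_1\ge n_2\ge\cdots$ be the degrees of the invariant factors of $\theta$, and let $\pi=(\pi_1,\dots,\pi_\ell)$ be the conjugate partition of $\rho$, so that $\ell=n_1$. The module $\mathrm{Sym}^d_{\Fp[\theta]}A$ has one cyclic summand of dimension $n_{s_d}$ for each sequence $s_1\le\dots\le s_d$. Its dimension is thus
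\[
\sum_sn_s\binom{s+d-2}{d-1}=\sum_a\binom{\pi_a+d-1}{d}.
\]
So for given $A$ and $\theta$ there are at most $p^{\sum_aD(\pi_a)}$ choices of $\la$. Put $\delta(\theta)=\rho^2-\sum_a\pi_a^2$. By \eqref{eq:convex},
\[
m\rho-\sum_aD(\pi_a)\ge\beta\sum_a\pi_a(r-\pi_a)=\beta\big(\rho(r-\rho)+\delta(\theta)\big).
\]
Summing \eqref{eq:cond}, the terms with $A=V$ and all $\theta_a$ scalar contribute at most $p^j$. Hence
\begin{equation}\label{eq:epssum}
\eps_j\le\sum_{A,\,\theta_1,\dots,\theta_j}p^{-\beta(\rho(r-\rho)+\max_a\delta(\theta_a))},
\end{equation}
where those terms are omitted, and the maximum is $0$ if $j=0$. There are at most $4p^{\rho(r-\rho)}$ quotients $A$ of dimension $\rho$. We also have
\begin{equation}\label{eq:geom}
\sum_{i=1}^kp^{-(\beta-1)i(r-i)}\ll p^{k-\kappa},
\end{equation}
because $(\beta-1)k=\kappa-k\ge1$ and $i(r-i)/k\ge\max\{1,\frac12\min(i,r-i)\}$.

For the first assertion, we show that at most $p^{1+2x}$ endomorphisms of $A$ satisfy $\delta(\theta)\le x$. This is trivial for $x\ge\rho^2/2$. Otherwise $\delta(\theta)\ge\rho(\rho-\pi_1)$ gives $\pi_1>\rho/2$. The smallest invariant factor is then linear, so $\theta$ is a scalar plus a map of rank $\rho-\pi_1\le x/\rho$. There are at most $p\cdot p^{2x}$ such maps.

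For $j\le\beta/4$, the tuples with $\max_a\delta(\theta_a)=x$ thus contribute at most $p^{j-\beta x/2}p^{-\beta\rho(r-\rho)}$ to \eqref{eq:epssum} for each $A$. By \eqref{eq:geom} the terms with $\rho<r$ have sum $O(p^{j+k-\kappa})$. If $\rho=r$, some $\theta_a$ is not scalar, so $x\ge2\pi_1(r-\pi_1)\ge2k$ for its partition $\pi$. These terms have sum $O(p^{j-\kappa})$.

For the second assertion we count more precisely. There are $p^\ell$ conjugacy classes with partition $\pi$. The centralizer algebra has dimension $\sum_a\pi_a^2$. Its semisimple quotient is a product of at most $\ell$ matrix algebras, one for each distinct elementary divisor, so a proportion at least $4^{-\ell}$ of its elements are units. Each class therefore has at most $4^\ell p^{\delta(\theta)}$ elements. Every part of $\pi$ is at most $k$, so \eqref{eq:epssum} gives
\[
\eps_1\le4\sum_\pi(4p)^{\ell}p^{-(\beta-1)\sum_a\pi_a(r-\pi_a)}\le4\sum_{\ell=1}^r\sigma^\ell,\qquad \sigma=4p\sum_{i=1}^kp^{-(\beta-1)i(r-i)}\ll p^{1+k-\kappa}.
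\]
If $\kappa\ge k+2$, then $\sigma\le\frac12$ for $p>p_0$. If $\kappa=k+1$, then $\sigma\ll1$, and $r\le4$ by Lemma \ref{lem:num}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}\label{sec:second}
In this section constants may depend on $k$, but not on $p$ or the degrees, and $\kappa$ is large in terms of $k$. A quantity is \emph{negligible} if its absolute value is at most $p^{-4\kappa/3+O(\sqrt\kappa)}$. Put $T=\lceil2\sqrt\kappa\,\rceil$. We first compute the moments $M_j=\EE I_j$ for $j\le T$.

Call $L\subset V\otimes H$ \emph{nondegenerate} if it lies in no $V\otimes H'$ with $H'\subsetneq H$. A tuple $B$ is independent exactly when $L(B)$ is nondegenerate. The probability that $m$ uniform vectors of $V\otimes H$ span $L$ is $P_L=p^{-m\codim L}(1-O(p^{rj-m}))$. Its sum over nondegenerate $L$ is $1-O(p^{j-N})$. By \eqref{eq:PB}, up to a negligible error,
\begin{equation}\label{eq:Mj}
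M_j=1+\sum_{L\text{ nondegenerate}}P_L\,(p^{Q(L)}-1).
\end{equation}
Here $P_L\,p^{Q(L)}\le p^{-\Delta(L)}$, where
\[
\Delta(L)=m\codim L-Q(L)=\dim R'L-m\dim L .
\]
Let $H_0$ be the largest subspace with $V\otimes H_0\subset L$, and let $e=\dim H/H_0$. In Lemma \ref{lem:structure} below we show that a nondegenerate $L\ne V\otimes H$ satisfies $\Delta(L)\ge\kappa\max\{1,e/(2r)\}$. We also show that $\Delta(L)\ge4\kappa/3$, unless $L$ is a hyperplane or $\dim L/(V\otimes H_0)=1$. For given $e$ there are at most $p^{ej+(re)^2}=p^{O(e\sqrt\kappa)}$ spaces $L$. It follows that
\begin{equation}\label{eq:negl}
\sum_{L\text{ nondegenerate},\ \Delta(L)\ge4\kappa/3}p^{-\Delta(L)}\quad\text{is negligible.}
\end{equation}
We evaluate the two exceptional families.

\emph{Hyperplanes.} These are all nondegenerate. In suitable bases $L$ is the kernel of $\sum_{a\le s}y_a^*\otimes e_a^*$ for some $s\geq1$. It contains every $y_i\otimes e_a$ other than those with $i=a\le s$, and the differences of the latter. If $s=1$, then $Q(L)=\nu$. If $s\ge2$, then for distinct $a,b\le s$ we have $y_a^2\otimes e_a\equiv y_ay_b\otimes e_b\equiv0$ modulo $S_1L$, so $Q(L)=0$. There are $[r][j]$ hyperplanes with $s=1$. Up to a negligible error they contribute $[r][j](p^{-\kappa}-p^{-m})$ to \eqref{eq:Mj}.

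\emph{Spaces $L=V\otimes H_0+\langle z\rangle$.} Here $z\in V\otimes H/H_0$ has rank $e\ge1$, by nondegeneracy. We have $\Delta(L)=\dim R'-m=\kappa'$. In particular $\kappa'\ge\kappa$. To give $(H_0,z)$ is to give a nonzero subspace of $H^*$ with an injection into $V$. The number of these equals the number $p^{rj}-1$ of nonzero $r\times j$ matrices, as one sees by sorting matrices by rank. So there are $[rj]$ such spaces. They have codimension $re-1$. This is at least $2$ unless $r=2$ and $e=1$, and then each contributes $p^{-\kappa'}$, with negligible total error. For $k=1$ we have $\dim R'=2m-\nu$, so $\kappa'=\kappa$, and the $[2][j]$ spaces with $e=1$ are hyperplanes already counted.

In all cases, up to a negligible error,
\begin{equation}\label{eq:Mfinal}
M_j=1+[r][j](\chi p^{-\kappa}-p^{-m})+[rj]\,p^{-\kappa'}\qquad(j\le T).
\end{equation}
By Lemma \ref{lem:newton}, $\sum_j(-1)^ja_j[sj]=-(1-p^{-1})[s]p^{-s}$ for $s\ge1$. For $s\le r$ the terms with $j\ge T$ have negligible sum, and $a_TM_T$ is negligible. So, up to a negligible error,
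\begin{equation}\label{eq:Ef}
\frac{1}{1-p^{-1}}\,\EE\frac1{[c+1]}=1-[r]\big(\chi p^{-\kappa-1}-p^{-m-1}+p^{-\kappa'-r}\big).
\end{equation}

Next we show that $\bar g$ fails to be regular with negligible probability. We may assume $c<T$, since $\PP(c\ge T)\le4p^{-T^2}M_T$. If $\bar g$ is not regular, there are $1\le j<T$ and independent $j$--tuples $B$ in $K$ and $\Lambda=(\la_a)$ in $W$ such that $\sum_a\la_a(J_hb^a)=0$ for all $h$. This says that the map $v\otimes e_a\mapsto v\la_a$ kills $L=L(B)$. Hence the dimension $\rho(\Lambda)$ of $\sum_aV\la_a$ is less than $rj$. Also $H_0=0$, because the $\la_a$ are independent.

By \eqref{eq:negl} we may assume $\Delta(L)<4\kappa/3$, so that $j=e\le3r$. The expected number of such $B$ in $K$ is at most $p^{-\kappa+O(1)}$. For a fixed $B$, a change of basis in $\Fp^m$ makes $B_i=0$ for $i>rj$. The corresponding $\bar g_i$ are independent of the event $B\subset K$, so
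\[
\PP(\Lambda\subset W\mid B\subset K)\le p^{-(m-rj)\rho(\Lambda)}\le p^{-m\rho(\Lambda)+O(1)}.
\]
On the other hand $M_j=\sum_\Lambda p^{-m\rho(\Lambda)}$, summed over all independent $\Lambda$, while $\sum_\Lambda p^{-mrj}=1-O(p^{j-N})$. Subtracting and using \eqref{eq:Mfinal}, we get
\[
(1-p^{-m})\sum_{\rho(\Lambda)<rj}p^{-m\rho(\Lambda)}\le p^{-\kappa+O(1)}.
\]
The expected number of the remaining pairs $(B,\Lambda)$ is thus at most $p^{-2\kappa+O(1)}$.

By Lemma \ref{lem:lift}, we can therefore replace $\EE(1/[c+1])$ by $\EE|\det J|_p$ in \eqref{eq:Ef}. Finally $\Pi_{m+r}/\Pi_m=1-[r]p^{-m-r}+O(p^{-2m})$, and Proposition \ref{prop:KR} gives the theorem. We still owe the description of the spaces with small $\Delta(L)$. Its first step is Cartan's inequality for a tableau, see \cite{EDS}.

\begin{lemma}\label{lem:structure}
Let $L\ne V\otimes H$ be nondegenerate. Then $\Delta(L)\ge\kappa\max\{1,e/(2r)\}$. If $\Delta(L)<4\kappa/3$, then $L$ is a hyperplane or $\dim L/(V\otimes H_0)=1$.
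\end{lemma}

\begin{proof}
All the notions involved commute with field extension, so we work over $\overline{\mathbb F}_p$. Take a generic basis $y_1,\dots,y_r$ of $V$. Put $L_i=L\cap(\langle y_1,\dots,y_i\rangle\otimes H)$ and $s_i=\dim L_i/L_{i-1}$. The function $I\mapsto\dim L\cap(\langle y_i:i\in I\rangle\otimes H)$ is supermodular, and by genericity depends only on $\#I$. Hence $s_1\le\dots\le s_r$.

Multiply representatives of a basis of $L_i/L_{i-1}$ by all monomials of a given degree in $y_1,\dots,y_i$. For a monomial order with $y_r>\dots>y_1$, the leading terms of all these products are independent. So $\dim R'L\ge\sum_is_i(D(i)-D(i-1))$. Summation by parts and \eqref{eq:convex} give
\begin{equation}\label{eq:cartan}
\Delta(L)\ge\sum_{i=1}^{k}(s_{i+1}-s_i)\big(mi-D(i)\big)\ge\kappa\sum_{i=1}^k(s_{i+1}-s_i)\frac{i(r-i)}{k}\ge u\kappa,
\end{equation}
where $u=s_r-s_1$.

Take also a generic basis $v_1,\dots,v_r$ of $V^*$, so that all $v_a(y_b)\ne0$. The spaces $H_b=\{h:y_b\otimes h\in L\}$ have dimension $s_1$, the spaces $H^a=(v_a\otimes1)L$ have dimension $s_r$, and $H_b\subset H^a$ for all $1\le a,b\le r$. We have $H_0=\bigcap_bH_b$, and $H=\sum_aH^a$ by nondegeneracy. Therefore $\dim H_0\ge s_r-ru$ and $\dim H\le s_1+ru$. So $1\le e\le2ru$, which proves the first assertion.

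If $\Delta(L)<4\kappa/3$, then by \eqref{eq:cartan} $u=1$, and the sequence $(s_i)$ jumps at $i=1$ or $i=r-1$. We use the following fact: a space of linear maps whose values at each point span at most a line either has dimension at most one, or has all its images in one line. Indeed, if $\phi(x)\wedge\psi(x)\equiv0$ and $\phi$ has rank at least two, unique factorization shows that $\psi$ is a multiple of $\phi$. If both have rank one, their images agree.

Suppose first that the $H_b$ coincide, so that $\dim H_0=s_1$. Then $L/(V\otimes H_0)\subset\Hom(V^*,H/H_0)$ has dimension $1$ or $r-1$, and the fact applies to it. Either its dimension is $1$, or $e=1$ and $L$ is a hyperplane. If instead two of the $H_b$ differ, their sum equals every $H^a$, so $\dim H=s_r$. The fact now applies to $L^\perp\subset\Hom(V,H^*)$. Its images do not lie in one line, since the $H_b$ differ. So $L$ is a hyperplane.
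\end{proof}

\subsection{Proof of Theorem \ref{thm:lines}}
We return to modules over $\Zp$. Let $k=1$, for the moment with arbitrary degrees. Then $R'$ has rank $m+\kappa$ and $R''$ has rank $2\kappa$. For $\xi:R'\to\Zp^\kappa$ define
\[
J^\vee_\xi:R''\to\Zp^{2\kappa},\qquad P\mapsto\big(\xi(y_2P),-\xi(y_1P)\big).
\]
Suppose that $\xi$ is onto and $g$ is a basis of its kernel. By the Koszul sequence $0\to R''\to V\otimes R'\to R\to0$, both $\coker J_g$ and $\coker J^\vee_\xi$ are isomorphic to $(V\otimes R')/(R''+V\otimes\ker\xi)$. So the two determinants have the same absolute value. Lemma \ref{lem:castling}, with $(a,b,w)=(m,\kappa,2)$, and Proposition \ref{prop:KR} give
\begin{equation}\label{eq:dual}
E=\frac{(1-p^{-\kappa-1})(1-p^{-\kappa-2})}{(1-p^{-1})(1-p^{-2})}\ \EE|\det J^\vee_\xi|_p,
\end{equation}
with $\xi$ uniform.

Now take one equation of degree $2n-3$, so that $\kappa=n-2$ and $R'=S_{2\kappa}$. We connect $J_\xi^\vee$ to a uniform matrix through a chain of block Hankel matrices. On the projective line over $\Zp$ put
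\[
\mathcal A_\ell=\cO(2)^{\ell-\kappa}\oplus\cO(1)^{2\kappa-\ell}\qquad(\kappa\le\ell\le2\kappa).
\]
A class $\xi\in\Ext^1(\mathcal A_\ell,\cO(-\ell))$ defines an extension $\mathcal F_\xi$, with connecting map
\[
\Gamma_\xi:H^0(\mathcal A_\ell(-1))\to H^1(\cO(-\ell-1))
\]
between free modules of rank $\ell$. Let $Z_\ell=\EE|\det\Gamma_\xi|_p$ for uniform $\xi$. By Serre duality, the component $\xi_i$ of $\xi$ at a summand $\cO(a)$ is a functional on $S_{\ell+a-2}$, and $\Gamma_\xi$ sends $P\in S_{a-1}$ to $\xi_i(P\,\cdot)\in S_{\ell-1}^*$. Thus $\Gamma_\xi$ is a uniform matrix for $\ell=\kappa$. For $\ell=2\kappa$ it is the transpose of $J^\vee_\xi$, up to the order and signs of the columns. We claim that
\begin{equation}\label{eq:rec}
(1-p^{-\ell-3})Z_\ell=(1-p^{-\ell-2})Z_{\ell-1}\qquad(\kappa<\ell\le2\kappa).
\end{equation}

Write $\mathcal A_\ell=\cO(2)\oplus\mathcal A'$ and $\mathcal A_{\ell-1}=\cO(1)\oplus\mathcal A'$. In both cases $\xi=(\xi_1,\xi')$ with $\xi_1\in\Ext^1(\cO(a),\cO(b))$, where $(a,b)$ is $(2,-\ell)$ or $(1,1-\ell)$, respectively. Reduce everything modulo $p^l$. Then $\coker\Gamma_\xi=H^1(\mathcal F_\xi(-1))$. The bundle $\mathcal F_\xi$ is an extension of $\mathcal A'$ by the rank two bundle $G_{\xi_1}$ defined by $\xi_1$, and its class is the image of $\xi'$ under
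\[
\Ext^1(\mathcal A',\cO(b))\to\Ext^1(\mathcal A',G_{\xi_1}).
\]
This map is onto, because $\Ext^1(\mathcal A',\cO(a))=0$. So in both cases
\[
\EE\big((\#\coker\Gamma_\xi)^{-1}\bigm|\xi_1\big)=\Phi(G_{\xi_1}),
\]
where $\Phi(G)$ is the average of $1/\#H^1(\mathcal F(-1))$ over the classes of extensions $\mathcal F$ of $\mathcal A'$ by $G$. This function depends only on the isomorphism class of $G$. Lemma \ref{lem:rank2} below gives the two laws of $G_{\xi_1}$, and shows that
\[
\EE_\ell(\Phi)-\EE_\ell\big(\Phi\,\mathbf 1_{p\mid\xi_1}\big)=\EE_{\ell-1}(\Phi)-p^{-2}\,\EE_{\ell-1}\big(\Phi\,\mathbf 1_{p\mid\xi_1}\big),
\]
the index being the size of the matrix. Indeed, in the notation of that lemma, both sides equal $(1-p^{-2})C_l\sum\Phi(G)/\#\Aut G$, summed over the classes of $G$ of degree $2-\ell$ with $b'\ge1-\ell$.

Let $l\to\infty$, so that $(\#\coker\Gamma_\xi)^{-1}$ tends to $|\det\Gamma_\xi|_p$. In size $\ell$, the component $\xi_1$ has $\ell+1$ coordinates and fills two columns. In size $\ell-1$, it has $\ell-1$ coordinates and fills one column. Dividing it by $p$, we obtain
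\[
Z_\ell-p^{-(\ell+1)-2}Z_\ell=Z_{\ell-1}-p^{-2}p^{-(\ell-1)-1}Z_{\ell-1},
\]
which is \eqref{eq:rec}. Together with \eqref{eq:square} it gives
\[
Z_{2\kappa}=\frac{1-p^{-1}}{1-p^{-\kappa-1}}\cdot\frac{1-p^{-\kappa-3}}{1-p^{-2\kappa-3}}.
\]
By \eqref{eq:dual}, $E=\frac{(1-p^{-n})(1-p^{-n-1})}{(1-p^{-2})(1-p^{-2n+1})}$, as stated. We finish with the lemma on rank two bundles.

\begin{lemma}\label{lem:rank2}
Work on the projective line over $\mathbb Z/p^l\mathbb Z$. Let $a\ge b+2$, and let $G_\xi$ be the middle term of a uniform $\xi\in\Ext^1(\cO(a),\cO(b))$. Let $G$ be a bundle whose reduction modulo $p$ is $\bar G=\cO(a')\oplus\cO(b')$, with $a'\ge b'$ and $a'+b'=a+b$. Then, with $C_l=p^{4l}(1-p^{-1})^2$,
\[
\PP(G_\xi\simeq G)=\frac{C_l}{\#\Aut G}\cdot\begin{cases}1-p^{-2}&\text{if }b'>b,\\ 1&\text{if }b'=b,\\ 0&\text{if }b'<b.\end{cases}
\]
Moreover $\bar G_\xi\simeq\cO(a)\oplus\cO(b)$ if and only if $p\mid\xi$.
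\end{lemma}

\begin{proof}
A line subbundle of $\bar G_\xi$ of degree at least $a$ maps nontrivially to $\cO(a)$. So it has degree $a$ and splits the extension modulo $p$. This proves the last assertion and the case $b'<b$.

Let $b'\ge b$. Then $H^1(\bar G(-b))=0$. Hence $\Hom(\cO(b),G)$ has $p^{l(a-b+2)}$ elements and surjects onto $\Hom(\cO(b),\bar G)$. A map $\cO(b)\to G$ is a subbundle exactly when its reduction is a pair of binary forms, of degrees $a'-b$ and $b'-b$, without a common zero over $\overline{\mathbb F}_p$. If $b'=b$, this means that the second form is a nonzero constant, so the proportion of such pairs is $1-p^{-1}$. If $b'>b$, we apply M\"obius inversion to the common divisor. The inverse of the zeta function of the projective line is $1-(p+1)t+pt^2$, so the proportion is
\[
1-(p+1)p^{-2}+p\cdot p^{-4}=(1-p^{-1})(1-p^{-2}).
\]
For each such map, the quotient can be identified with $\cO(a)$ in $p^l(1-p^{-1})$ ways. The group $\Aut G$ acts freely on the resulting exact sequences, since $\Hom(\cO(a),\cO(b))=0$. Its orbits are the classes $\xi$ with $G_\xi\simeq G$. Dividing by the total number $p^{l(a-b-1)}$ of classes gives the formula.
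\end{proof}

\subsection{Proof of Theorem \ref{thm:quadrics}}
For lines on $2h$ quadrics we have $\kappa=h$, and $J^\vee_\xi$ is a uniform $2h\times2h$ matrix. So (2) follows from \eqref{eq:dual} and \eqref{eq:square}.

For two quadrics we have $m=r+1$ and $R'=V\oplus V$. Write $P_r(g)=\det J_g$, for any $r\ge1$. This polynomial is multiplied by $\det^r$ under $\GL_{r+1}$. It is multiplied by $(\det\tau)^{r+1}$ under $\tau\in\GL(V)$, because $\tau$ has determinant $(\det\tau)^{2r+2}$ on $R$ and $(\det\tau)^{r+1}$ on $V^m$.

Let $g^0_i=(y_i,y_{i-1})$ for $1\le i\le r+1$, where $y_0=y_{r+1}=0$. In $\coker J_{g^0}$ we have
\[
(y_ay_i,0)=-(0,y_ay_{i-1})=(y_{a+1}y_{i-1},0).
\]
Iterating shows that the cokernel vanishes, so $|P_r(g^0)|_p=1$. By Kronecker's classification of pencils \cite[Chapter XII]{Gantmacher}, the pencils of $r\times(r+1)$ matrices with full rank at every geometric point form one orbit of $\GL_r(\Qp)\times\GL_{r+1}(\Qp)$. So almost every $g$ is in the orbit of $g^0$.

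Let $r\ge2$. An $(r-1)$--tuple $\xi$ of functionals on $V\oplus V$ is a pair of $(r-1)\times r$ matrices, so $P_{r-1}(\xi)$ is defined. It is multiplied by $\det^r$ under $\GL_{r-1}$. If $\xi$ is a basis of the annihilator of $g$ over $\Qp$, we claim that almost surely
\begin{equation}\label{eq:pencil}
|P_r(g)|_p\,\|g\|^{-r}=|P_{r-1}(\xi)|_p\,\|\xi\|^{-r}.
\end{equation}
Both sides depend only on the span of $g$. Replace $(g,\xi)$ by $(\tau g,\xi\tau^{-1})$, with $\tau\in\GL_r(\Qp)$. Then $P_r$ is multiplied by $(\det\tau)^{r+1}$ and $P_{r-1}$ by $(\det\tau)^{1-r}$. By duality of Pl\"ucker coordinates, $\|g\|/\|\xi\|$ is multiplied by $|\det(\tau\oplus\tau)|_p=|\det\tau|_p^2$. These factors cancel, so it suffices to check \eqref{eq:pencil} at $g^0$. There we can take $\xi_i=(y_{i+1}^*,-y_i^*)$ for $1\le i<r$. Up to a sign and the order of the two summands, this is the pencil $g^0$ of the next smaller size. Both sides are then $1$.

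Lemma \ref{lem:castling}, with $(a,b,w)=(r+1,r-1,r)$, now gives
\[
\EE|P_r|_p=\frac{(1-p^{-r})(1-p^{-r-1})}{(1-p^{-2r})(1-p^{-2r-1})}\ \EE|P_{r-1}|_p .
\]
Since $P_1$ is the determinant of a uniform $2\times2$ matrix, \eqref{eq:square} and induction give $\EE|P_r|_p=\Pi_r\Pi_{r+1}/\Pi_{2r+1}$. By Proposition \ref{prop:KR}, $E=1$. \qed

\end{document}
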